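\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\centerline{\Large\bf Precision Neutrino Oscillation Data and}
\centerline{\Large\bf Nested Democratic Lepton Mass Matrices}
\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\large\bf Abstract}
\medskip

\noindent
We give a pair of democratic lepton mass matrices with six real parameters
that describe all the measured lepton masses and mixing angles. The neutrino
matrix is a sum of three nested democratic blocks, and it has a normal
hierarchy for all positive values of its coefficients. The matrices obey an
exact sum rule. With the charged lepton masses and the solar and reactor angles
as input, it yields $\sin^2\theta_{23}=0.487\pm0.003$,
$\Delta m^2_{21}/\Delta m^2_{31}=0.02925\pm0.00011$ and $\delta_{CP}=\pi$.
These values are 0.1, 1.1 and 0.7 standard deviations from the NuFit 7.0
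analysis, which includes the 2026 JUNO data. The lightest neutrino has a mass
of 1.87 meV, and the effective mass for double beta decay is 5.0 meV.

\newpage
\noindent
With the second data release of the JUNO collaboration [1], four of the six
neutrino oscillation parameters are known at the per cent level. For the normal
mass ordering, which is now favoured, the NuFit 7.0 analysis [2] gives
\begin{equation}
\begin{aligned}
\sin^2\theta_{12}&=0.3039^{+0.0054}_{-0.0055},&
\Delta m^2_{21}&=7.451^{+0.071}_{-0.069}\times10^{-5}\ {\rm eV}^2,\\
\sin^2\theta_{13}&=0.02240^{+0.00052}_{-0.00057},\quad&
\Delta m^2_{31}&=(2.514\pm0.015)\times10^{-3}\ {\rm eV}^2 .
\end{aligned}\label{data}
\end{equation}
The atmospheric angle is near $45^\circ$, and the Dirac phase is compatible
with $\pi$ [2,3]. A mass matrix with few parameters now faces a severe test,
and it has to be diagonalised exactly for the test to be meaningful.

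An early explanation of the large atmospheric angle was given by Fukugita,
Tanimoto and Yanagida [4] and by Fritzsch and Xing [5]. They took the charged
lepton matrix to be close to the S$_3(L)\times$S$_3(R)$ symmetric, or
democratic, form [6], and the neutrinos to be nearly degenerate. The matrices
of [4] contain six real parameters and give $\sin^22\theta_{23}\simeq8/9$. They
also give $\sin\theta_{13}\simeq0.05$ and a solar angle that is either very
small or nearly maximal, in conflict with (\ref{data}).

In this letter we show that the democratic approach can account for the present
data with the same number of parameters. We solve the matrices exactly, and we
show that the form of each of their six terms is fixed by a residual symmetry.

Later work obtained a larger $\theta_{13}$ from other breaking terms or
hierarchical neutrinos [7], or from random perturbations [8]. The closest
predecessor known to us is the seesaw model of Si, Yang and Zhou [9], which
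also has six effective parameters and a similar spectrum. It predicts
$\delta_{CP}\simeq-22^\circ$, close to the $3\sigma$ boundary of [3], and its
agreement with $\theta_{13}$ was obtained with a leading order
diagonalisation.\footnote{At the representative ratios
$r_{\rm R}/\delta_{\rm D}^2=0.1$ and
$\delta_{\rm D}^2/\varepsilon_{\rm D}^2=0.22$ quoted in [9], the neutrino
matrix in eq.~(10) of that paper has rows proportional to
$(0.066,0.066,0.066)$, $(0.066,0.506,0.535)$ and $(0.066,0.535,2.066)$. Its
heaviest eigenvector is proportional to $(0.040,0.311,1)$ and, when normalised,
has overlap 0.183 with $(-1,1,0)/\sqrt2$. The charged lepton correction in that
model is imaginary, so that $\sin^2\theta_{13}>0.03$ at this point.}
Outside the democratic approach, six parameters have been reached with modular
symmetry [10]. The littlest seesaw [11] needs only five when its phase is
fixed, but it requires $\sin^2\theta_{12}=0.318$, which is $2.6\sigma$ above
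(\ref{data}).

We first explain why the neutrino matrix of [4] cannot be repaired by a small
perturbation. Write $M_\nu=M_0+\Delta$, where $M_0$ is any complex
S$_3(L)$ invariant matrix. The vector $t=(1,1,1)/\sqrt3$ is an eigenvector of
$M_0$, so the part of $M_\nu t$ orthogonal to $t$ comes from $\Delta$ alone.
Let $w_i$ be the squared overlap of $t$ with the neutrino of mass $m_i$. Then
$|M_\nu t|^2=\sum w_im_i^2$ and $|t^TM_\nu t|\le\sum w_im_i$, and the operator
norm of $\Delta$ satisfies
\begin{equation}
\|\Delta\|^2\ \ge\ \sum_{i<j}w_iw_j(m_i-m_j)^2\ \ge\ w_3(1-w_3)(m_3-m_2)^2 .
\end{equation}
For democratic charged leptons $t$ is close to the $\tau$ direction, and the
observed atmospheric angle implies $1/3<w_3<2/3$. The cosmological limit
$\sum m_i<64.2$ meV [12] then gives $\|\Delta\|>0.38\,m_3$. A limit of 120 meV
would still give $\|\Delta\|>0.21\,m_3$. We therefore need a rule that
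restricts the breaking terms when they are not small.

Our rule is that S$_3$ is broken in steps, through the subgroup that exchanges
1 and 2 for the charged leptons, and through the one that exchanges 2 and 3 for
the neutrinos. For the charged leptons we use
\begin{equation}
M_\ell=\frac{K_\ell}{3}\begin{bmatrix}1&1&1\\1&1&1\\1&1&1\end{bmatrix}
+\delta_\ell\begin{bmatrix}1&1&0\\1&1&0\\0&0&0\end{bmatrix}
+\epsilon_\ell\begin{bmatrix}1&0&-1\\0&-1&1\\-1&1&0\end{bmatrix},
\label{Ml}
\end{equation}
with $K_\ell>\delta_\ell>\epsilon_\ell>0$. This is the real case of a pattern
introduced for quarks by Fritzsch, Holtmannsp\"otter and Xing [13]. In the
basis $(1,-1,0)/\sqrt2$, $(1,1,-2)/\sqrt6$, $(1,1,1)/\sqrt3$ it becomes
\begin{equation}
\begin{bmatrix}0&\sqrt3\,\epsilon_\ell&0\\
\sqrt3\,\epsilon_\ell&2\delta_\ell/3&2\sqrt2\,\delta_\ell/3\\
0&2\sqrt2\,\delta_\ell/3&K_\ell+4\delta_\ell/3\end{bmatrix}.
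\label{Mlh}
\end{equation}
The eigenvalues are $\lambda=-m_e,\ m_\mu,\ m_\tau$, so that
\begin{equation}
\begin{aligned}
K_\ell+2\delta_\ell&=m_\tau+m_\mu-m_e,\\
\tfrac23K_\ell\delta_\ell-3\epsilon_\ell^2&=m_\mu m_\tau-m_e(m_\mu+m_\tau),\\
\epsilon_\ell^2(3K_\ell+4\delta_\ell)&=m_em_\mu m_\tau .
\end{aligned}
\end{equation}
The first and third rows of (\ref{Mlh}) give the eigenvectors, which in the
original basis are
\begin{equation}
v\ \propto\ \frac{3\epsilon_\ell}{\lambda}(1,-1,0)+(1,1,-2)
+\frac{4\delta_\ell}{3\lambda-3K_\ell-4\delta_\ell}(1,1,1).
\end{equation}
The running masses at $M_Z$ are $0.486570$, $102.718$ and $1746.17$ MeV [14].
They give $K_\ell=1488.652$ MeV, $\delta_\ell=179.8748$ MeV,
$\epsilon_\ell=4.10247$ MeV, and
\begin{equation}
\begin{aligned}
v_e&=(-0.68142,\ 0.72946,\ -0.05965),\\
v_\mu&=(\phantom{-}0.39387,\ 0.29679,\ -0.86993),\\
v_\tau&=(\phantom{-}0.61688,\ 0.61628,\ \phantom{-}0.48955).
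\end{aligned}\label{frame}
\end{equation}
No freedom remains in this sector.

For the Majorana neutrinos we propose
\begin{equation}
M_\nu=a\begin{bmatrix}1&1&1\\1&1&1\\1&1&1\end{bmatrix}
+b\begin{bmatrix}0&0&0\\0&1&1\\0&1&1\end{bmatrix}
+c\begin{bmatrix}0&0&0\\0&0&0\\0&0&1\end{bmatrix},\qquad a,b,c>0 .
\label{Mn}
\end{equation}
The three blocks are $u_ku_k^T$, with $u_1=(1,1,1)$, $u_2=(0,1,1)$ and
$u_3=(0,0,1)$. Sums of rank one terms are familiar from sequential dominance,
where the similar vectors $(1,1,1)$, $(0,1,-1)$ and $(0,0,1)$ were used with
nearly diagonal charged leptons to obtain tribimaximal mixing [15].

The terms of (\ref{Ml}) and (\ref{Mn}) have a common origin if each S$_3$ is
extended by sign changes of the three fields to the symmetry group $G$ of the
cube. Let the doublets $\ell_L$ be a triplet of $G_L$ and the singlets $e_R$ a
triplet of $G_R$. For $k=1,2,3$ we introduce a real bi-triplet scalar $\Phi_k$,
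a real $G_L$ triplet scalar $\phi_k$, a singlet neutrino $N_k$, and a parity
under which only $\phi_k$ and $N_k$ are odd. We impose CP, and let lepton
number be broken only by the masses of the $N_k$. To lowest order in the
cutoff $\Lambda$ the allowed terms are
\begin{equation}
-{\cal L}=\sum_k\Big[\frac{y_k}{\Lambda}\bar\ell_L\Phi_ke_RH
+\frac{h_k}{\Lambda}(\bar\ell_L\!\cdot\!\phi_k)N_k\tilde H
+\frac12M_kN_kN_k\Big]+{\rm h.c.}
\label{L}
\end{equation}
The seesaw mechanism [16] gives $M_\nu\propto\sum_kh_k^2\phi_k\phi_k^T/M_k$.
The three coefficients have a common sign if the $M_k$ do. The second
S$_3(L)$ invariant, whose omission was an assumption in [4], needs no separate
treatment here, since each $N_k$ contributes a matrix of rank one.

As in the tri-direct approach [17], each scalar preserves its own subgroup.
The group $G$ is generated by three reflections: $r_1$ reverses the first
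coordinate, $r_2$ exchanges 1 and 2, and $r_3$ exchanges 2 and 3. If
$\langle\phi_k\rangle$ preserves the two reflections other than $r_k$, it is
proportional to $u_k$, and (\ref{Mn}) follows. The first matrix in (\ref{Ml})
is the only invariant of S$_3(L)\times$S$_3(R)$. The second is the only one
invariant under the exchange of 1 and 2 and the reversal of 3, applied
separately on the left and on the right. For the third, invariance under
opposite cyclic permutations on the two sides makes the $(i,j)$ entry a
function of $i+j$ mod 3. Invariance under the exchange of 1 and 2 on both
sides, combined with $e_R\to-e_R$, makes this function odd, which fixes it up
to a factor. Each of the six directions is thus the fixed line of a subgroup,
and so is a stationary direction of any invariant potential for that field
alone [18]. We assume this choice of subgroups and neglect higher operators.
We do not construct a joint potential that selects it.

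The matrix (\ref{Mn}) fixes the type of the spectrum before any data are used.
The vector $z=(\sqrt3-\sqrt2,\ \sqrt2-1,\ 1)$ satisfies $z\cdot u_k=|u_k|$ for
all $k$. Hence ${\rm tr}\,M_\nu=z^TM_\nu z\le m_3|z|^2$. Since $M_\nu$ is
positive definite and $|z|^2=9-2\sqrt6-2\sqrt2$, we obtain
\begin{equation}
m_1+m_2<0.273\,m_3,\qquad
R\equiv\Delta m^2_{21}/\Delta m^2_{31}<0.075
\end{equation}
for all $a,b,c>0$. The normal ordering and the smallness of the solar splitting
require no hierarchy among the coefficients.

We now solve the model. Let $\nu_i=(X_i,Y_i,Z_i)$ be the unit eigenvector with
mass $m_i$, so that the mixing matrix is $V_{\alpha i}=v_\alpha\cdot\nu_i$. The
first column of $M_\nu$ is $au_1$, and the differences of successive columns
are $bu_2$ and $cu_3$. Taking scalar products with $\nu_i$ we find
\begin{equation}
\begin{aligned}
m_iX_i&=a(X_i+Y_i+Z_i),\\
m_i(Y_i-X_i)&=b(Y_i+Z_i),\\
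m_i(Z_i-Y_i)&=cZ_i .
\end{aligned}\label{rel}
\end{equation}
The first and last of these show that
\begin{equation}
A_i\equiv\frac{(X_i+Y_i+Z_i)(Z_i-Y_i)}{X_iZ_i}
\end{equation}
equals $c/a$ for every $i$. We thus have an exact sum rule and an exact mass
formula,
\begin{equation}
A_1=A_3,\qquad m_i=a\,\frac{X_i+Y_i+Z_i}{X_i}.
\label{sum}
\end{equation}
Because $\nu_i=\sum_\alpha V_{\alpha i}v_\alpha$, the sum rule and the mass
ratios involve only the mixing matrix and the charged lepton masses.

These conditions are also sufficient. Take an orthonormal set $\nu_i$ with no
vanishing component that obeys $A_1=A_3$. Define $m_i$ by (\ref{sum}), and put
$M=\sum m_i\nu_i\nu_i^T$ and $c=aA_1$. The first row and column of $M$ equal
$au_1$. The vector $M(0,-1,1)^T-cu_3$ is therefore orthogonal to $(1,0,0)$, and
the sum rule makes it orthogonal to $\nu_1$ and $\nu_3$. These three vectors
are independent since $X_2\ne0$, so it vanishes. Hence $M$ has the form
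(\ref{Mn}), with $b=M_{22}-a$.

Positivity removes the sign ambiguities. All entries of $M_\nu$ are positive,
so the Perron--Frobenius theorem and (\ref{rel}) give $0<X_3<Y_3<Z_3$. The
inverse matrix has a chain form, like that of Friedberg and Lee [19],
\begin{equation}
\xi^TM_\nu^{-1}\xi=\frac{\xi_1^2}{a}+\frac{(\xi_2-\xi_1)^2}{b}
+\frac{(\xi_3-\xi_2)^2}{c}.
\end{equation}
The same theorem, applied after $\xi_2\to-\xi_2$, shows that the components of
$\nu_1$ alternate in sign. From (\ref{frame}) we have $V_{\tau3}>0$,
$V_{\mu3}<0$ and $V_{e3}>-0.06$, and the measured $\theta_{13}$ then forces
$V_{e3}>0$. With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, define
\begin{equation}
n=c_{23}v_\tau-s_{23}v_\mu,\qquad p=s_{23}v_\tau+c_{23}v_\mu,\qquad
q=c_{13}v_e-s_{13}n .
\end{equation}
Up to irrelevant overall signs the eigenvectors must be
\begin{equation}
\nu_1=\pm s_{12}p-c_{12}q,\qquad \nu_2=s_{12}q\pm c_{12}p,\qquad
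\nu_3=s_{13}v_e+c_{13}n .
\label{vec}
\end{equation}
The upper sign gives $|V_{\mu1}|=|s_{12}c_{23}-c_{12}s_{13}s_{23}|$, which is
$\delta_{CP}=\pi$ in the standard convention. The lower sign is
$\delta_{CP}=0$.

We take $\theta_{12}$ and $\theta_{13}$ at the central values (\ref{data}) and
show that there is exactly one solution with $\theta_{23}>30^\circ$. Consider
first the lower sign. The condition $X_3>0$ implies $n_1>0$ and hence
$q_1<-0.67$. Since $p_1<0.74$, we get $X_1>0$. On the other hand
$q\cdot u_1>-0.28$ and $p\cdot u_1>0.70$, so that $X_1+Y_1+Z_1<0$. This
contradicts (\ref{rel}), and we conclude that $\delta_{CP}=\pi$.

For the upper sign, (\ref{vec}) reads
\begin{equation}
\begin{aligned}
X_1&=\phantom{-}0.56212+0.29089\,s_{23}+0.29416\,c_{23},\\
Y_1&=-0.60175+0.30268\,s_{23}+0.24057\,c_{23},\\
Z_1&=\phantom{-}0.04920+0.37850\,s_{23}-0.41844\,c_{23},\\
X_3&=-0.10199-0.38943\,s_{23}+0.60993\,c_{23},\\
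Y_3&=\phantom{-}0.10918-0.29345\,s_{23}+0.60934\,c_{23},\\
Z_3&=-0.00893+0.86013\,s_{23}+0.48404\,c_{23}.
\end{aligned}
\end{equation}
Here $X_1>0$, so we need $Z_1>0$ as well as $X_3>0$. These two conditions
alone confine the atmospheric angle to
\begin{equation}
42.9^\circ<\theta_{23}<49.3^\circ .
\end{equation}
In this interval $x=Y_3/Z_3$ and $w=X_3/Z_3$ lie between 0 and 1 and decrease.
Thus $A_3=1-x+(1-x^2)/w$ increases, and it diverges at the upper end. For
$\nu_1$ we have $X_1>0.97$, $-0.22<Y_1<-0.21$ and $Z_1<0.064$. The derivatives
with respect to $\theta_{23}$ obey $|X_1'|<0.04$, $0<Y_1'<0.06$ and
$0.56<Z_1'<0.57$. It follows that
\begin{equation}
(\ln A_1)'<\frac{0.67}{0.75}+\frac{0.57}{0.21}+\frac{0.04}{0.97}
-\frac{0.56}{0.064}<0 .
\end{equation}
So $A_1$ decreases, and it diverges at the lower end. The sum rule therefore
has one and only one root.

The root is $\theta_{23}=44.246^\circ$, where
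\begin{equation}
\begin{aligned}
\nu_1&=(0.97580,\ -0.21823,\ \phantom{-}0.01355),\\
\nu_2&=(0.20931,\ \phantom{-}0.91441,\ -0.34647),\\
\nu_3&=(0.06322,\ \phantom{-}0.34092,\ \phantom{-}0.93796).
\end{aligned}
\end{equation}
Substitution gives $A_i\simeq13.51$ for all three vectors, which checks the
solution. From (\ref{rel}) we find $a/c=0.0740$, $b/c=0.3411$ and
$m_i/c=0.05848,\ 0.27478,\ 1.57102$. The mixing matrix is
\begin{equation}
V=\begin{bmatrix}-0.825&0.545&0.150\\0.308&0.655&-0.690\\
0.474&0.523&0.708\end{bmatrix}.
\end{equation}
The value $8/9$ of [4] is replaced by $\sin^22\theta_{23}=0.999$.

To propagate the experimental errors we differentiate (\ref{vec}). At the root,
the derivatives of $\ln(A_3/A_1)$ with respect to $\theta_{12}$, $\theta_{13}$
and $\theta_{23}$ are $-20.9$, $63.8$ and $50.1$. When $\theta_{23}$ follows
the sum rule, (\ref{rel}) gives
$d\ln(m_2/m_3)=-0.390\,d\theta_{12}+0.707\,d\theta_{13}$ and
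$d\ln(m_1/m_3)=-3.20\,d\theta_{12}+2.68\,d\theta_{13}$. To first order about
the central values, then,
\begin{equation}
\begin{aligned}
\sin^2\theta_{23}&=0.4868+0.45\,(s_{12}^2-0.3039)-4.3\,(s_{13}^2-0.0224),\\
R&=0.02925-0.017\,(s_{12}^2-0.3039)+0.12\,(s_{13}^2-0.0224).
\end{aligned}\label{pred}
\end{equation}
The comparison with the two global analyses is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
\hline
 & this model & NuFit 7.0 [2] & Capozzi et al. [3]\\
\hline
$\sin^2\theta_{23}$ & $0.487\pm0.003$ & $0.480^{+0.076}_{-0.015}$
 & $0.491^{+0.048}_{-0.021}$\\
$100\,R$ & $2.925\pm0.011$ & $2.964\pm0.033$ & $2.975\pm0.034$\\
$\delta_{CP}$ (degrees) & $180$ & $207^{+24}_{-38}$ & $213^{+28}_{-24}$\\
\hline
\end{tabular}
\end{center}
Errors have been combined in quadrature, without correlations. The deviations
from [2] are $0.1\sigma$, $1.1\sigma$ and $0.7\sigma$, and those from [3] are
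at most $1.5\sigma$. Normalised to $\Delta m^2_{31}$, our ratio gives
$\Delta m^2_{21}=(7.35\pm0.05)\times10^{-5}$ eV$^2$. The JUNO data alone give
$(7.39\pm0.08)\times10^{-5}$ eV$^2$ [2].

The predicted $R$ is three times more precise than the measured one. The reason
can be seen in the limit $a=0$, where
\begin{equation}
\frac{m_2m_3}{(m_2+m_3)^2}=\frac{bc}{(2b+c)^2}\le\frac18 .
\end{equation}
In this limit $R$ has a broad maximum at $c=2b$, with the value
$17-12\sqrt2=0.0294$. Our solution has small $a$ and lies not far from this
maximum, so $R$ depends only weakly on the input angles.

We next consider the absolute masses. The value of $\Delta m^2_{31}$ sets
$(a,b,c)=(2.36,\ 10.90,\ 31.94)$ meV, and
\begin{equation}
m_1=1.87\pm0.04\ {\rm meV},\qquad m_2=8.78\ {\rm meV},\qquad
m_3=50.2\ {\rm meV}.
\end{equation}
The sum is $60.8\pm0.2$ meV, below the limit used above. The newest
$\Lambda$CDM limits come down to about 59 meV, the smallest sum allowed by
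oscillations, but they relax considerably if dark energy evolves [20]. Since
$M_\nu$ is positive definite, the three neutrinos have the same CP parity, and
their contributions to neutrinoless double beta decay add:
\begin{equation}
m_{\beta\beta}=v_e^TM_\nu v_e=5.00\pm0.04\ {\rm meV}.
\end{equation}
Renormalisation does not disturb these results in the standard model. Its
flavour dependent part is of order
$y_\tau^2\ln(\Lambda/M_Z)/16\pi^2\sim10^{-5}$, and there is no degeneracy to
enhance it. The neutrino Yukawa couplings are also negligible for $M_k$ below
about $10^{12}$ GeV. The couplings in (\ref{L}) are real, so the baryon
asymmetry must have another source.

The symmetry argument does not make our matrices the only possible ones. If the
last matrix in (\ref{Ml}) is replaced by the diagonal form
${\rm diag}(1,-1,0)$ used in [4], the charged lepton eigenvectors become
$v_e=(-0.6798,0.7316,-0.0517)$ and $v_\tau=(0.6213,0.6119,0.4894)$. The same
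sum rule then gives
\begin{equation}
\sin^2\theta_{23}=0.498,\qquad R=0.0289,\qquad\delta_{CP}=\pi .
\end{equation}
The results thus depend little on how the electron mass is generated, although
$R$ is about $2\sigma$ low in this variant. The relative orientation of the
subgroups and the signs of the coefficients do matter. We made these discrete
choices, and the choice (\ref{Ml}), with the data known, so the decisive test
is whether (\ref{pred}) survives more precise measurements. We also make no
claim about quarks, for which a complex phase is needed.

To summarise, the matrices (\ref{Ml}) and (\ref{Mn}) describe the three charged
lepton masses, the two neutrino mass splittings, the three mixing angles and
the Dirac phase with six real parameters. The normal hierarchy follows from the
form of the neutrino matrix. The solar and reactor angles then determine the
atmospheric angle and both neutrino mass ratios, and they select
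$\delta_{CP}=\pi$ from the two CP conserving values. The model would be
excluded by leptonic CP violation, by $\theta_{23}$ in the second octant, or by
a double beta decay signal well above 5 meV. The nearest test is the ratio
$\Delta m^2_{21}/\Delta m^2_{31}$, which JUNO is designed to measure to a few
parts in a thousand.

\vskip 1.5cm
\noindent{\large\bf References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item JUNO Collaboration, arXiv:2609.37895.
\item I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler,
J. P. Pinheiro and T. Schwetz, arXiv:2612.27390. We use Table 2, variant
``with ATM-IC23'', and eq.~(3.1).
\item F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662,
Table II.
\item M. Fukugita, M. Tanimoto and T. Yanagida, Phys. Rev. D {\bf 57}, 4429
(1998), hep-ph/9709388.
\item H. Fritzsch and Z. Z. Xing, Phys. Lett. B {\bf 372}, 265 (1996).
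\item H. Harari, H. Haut and J. Weyers, Phys. Lett. B {\bf 78}, 459 (1978);
Y. Koide, Phys. Rev. D {\bf 28}, 252 (1983); {\bf 39}, 1391 (1989).
\item Z. Z. Xing, D. Yang and S. Zhou, arXiv:1004.4234; S. Zhou,
arXiv:1106.4808; M. J. S. Yang, arXiv:1604.07896.
\item S. F. Ge, A. Kusenko and T. T. Yanagida, arXiv:1803.03888. The need for
a large violation of S$_3(L)$ is noted there.
\item Z. G. Si, X. H. Yang and S. Zhou, arXiv:1706.03991.
\item G. J. Ding, X. G. Liu and C. Y. Yao, JHEP {\bf 01}, 125 (2023).
\item S. F. King, JHEP {\bf 02}, 085 (2016).
\item DESI Collaboration, arXiv:2503.14738 (95\% limit, $\Lambda$CDM).
\item H. Fritzsch and D. Holtmannsp\"otter, Phys. Lett. B {\bf 338}, 290
(1994); H. Fritzsch and Z. Z. Xing, Phys. Lett. B {\bf 353}, 114 (1995), and
the review hep-ph/9912358.
\item Z. Z. Xing, H. Zhang and S. Zhou, Phys. Rev. D {\bf 77}, 113016 (2008).
\item S. F. King, JHEP {\bf 08}, 105 (2005); I. de Medeiros Varzielas and
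G. G. Ross, Nucl. Phys. B {\bf 733}, 31 (2006).
\item P. Minkowski, Phys. Lett. B {\bf 67}, 421 (1977); T. Yanagida, in
Proceedings of the Workshop on the Unified Theory and the Baryon Number in the
Universe (KEK, 1979); M. Gell-Mann, P. Ramond and R. Slansky, in Supergravity
(North-Holland, 1979).
\item G. J. Ding, S. F. King and C. C. Li, JHEP {\bf 12}, 003 (2018).
\item L. Michel, Rev. Mod. Phys. {\bf 52}, 617 (1980).
\item R. Friedberg and T. D. Lee, hep-ph/0606071.
\item DESI Collaboration, arXiv:2607.27410.
\end{enumerate}

\end{document}
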